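\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The equality case in the $q$-Hurwitz theorem]{On the equality case in the $q$-analogue of Hurwitz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leclere, Morier-Genoud, Ovsienko and Veselov conjectured that among all $q$-deformed real numbers the smallest radius of convergence is attained by the golden ratio $\varphi$, and only by numbers equivalent to it. The inequality is now a theorem, but the uniqueness is false for the radius. We prove that it is true for the coefficients: the ratio of the $n$th coefficients of $[x]_q$ and $[\varphi]_q$ always has a limit, and this limit is non-zero exactly when $x$ is equivalent to $\varphi$. For all other $x$ we find the exact polynomial order of this ratio. It is determined by the irrationality exponent of a dual number $x^*$. The proofs rest on a duality which exchanges the point $q=-\varphi^{-2}$ with the classical point $q=1$. We also show that the H\"older exponent of $q\mapsto[x]_q$ at $q=1$ equals $\mu/(\mu-2)$, where $\mu$ is the irrationality exponent of~$x$. This answers a question of Jouteur, Paris-Romaskevich and Thomas.
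\end{abstract}

\maketitle

\section{Introduction}

Hurwitz's theorem \cite{Hur} has two halves. The first says that no irrational number is harder to approximate by rationals than the golden ratio $\varphi=\frac{1+\sqrt5}{2}$. The second says that the only numbers which are equally hard to approximate are those $\PSL(2,\Z)$-equivalent to~$\varphi$. The subject of this paper is a $q$-analogue of the second half.

Morier-Genoud and Ovsienko \cite{MO1,MO2} attached to each real $x$ a Laurent series
$$
[x]_q=\sum_n\varkappa_n(x)\,q^n,\qquad \varkappa_n(x)\in\Z .
$$
Let $R(x)$ be its radius of convergence. Leclere, Morier-Genoud, Ovsienko and Veselov \cite{LMOV} found that
$$
R(\varphi)=R_\star:=\frac{3-\sqrt5}{2}=\varphi^{-2}.
$$
They conjectured that $R(x)\geq R_\star$ for all $x>0$, with equality only for $x$ equivalent to~$\varphi$.

The inequality was proved for rational $x$ by Elzenaar, Gong, Martin and Schillewaert \cite{EGMS}, and in general by Etingof and Ovsienko \cite{EO}. The latter authors showed that $|\varkappa_n(x)|\leq|\varkappa_n(\varphi)|$ for $1<x<2$, and suggested looking for $q$-analogues of the Lagrange and Markov spectra in the growth of the coefficients. The statement about equality, however, is false: Etingof \cite{Et} found uncountably many $x$ with $R(x)\leq R_\star$.

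Our first result shows that the golden class is nevertheless singled out by the growth of the coefficients. The radius is just too coarse a measure of this growth.

\begin{thm}\label{HurThm}
For every real $x$ the limit
$$
\ell(x)=\lim_{n\to\infty}\frac{\varkappa_n(x)}{\varkappa_n(\varphi)}
$$
exists. It is non-zero if and only if $x$ is $\PSL(2,\Z)$-equivalent to~$\varphi$.
\end{thm}

To describe the growth for all $x$, we need an involution. The block $A^{a-1}B$ composed of the maps $A(x)=x+1$ and $B(x)=1+\frac1x$ sends $x$ to $a+\frac1x$. So a continued fraction $x=[a_1,a_2,\ldots]>1$ is encoded by the word $A^{a_1-1}BA^{a_2-1}B\cdots$. Exchanging the two letters, we get the word of a \emph{dual number} $x^*$. Long strings of $1$'s in $x$ become large partial quotients of $x^*$. The map $x\mapsto x^*$ is the involution ``Jimm'' of Uluda\u{g} and Ayral \cite{UA}, induced by Dyer's outer automorphism of $\PGL(2,\Z)$.

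If $x>1$ is equivalent to $\varphi$, then $x^*=s/p$ is a reduced fraction (with $\varphi^*=1/0$), and we will see that
\begin{equation}\label{EllEq}
\ell(x)=\frac{(-1)^k}{(s+p/\varphi)^2},\qquad k=\sum_i(a_i-1).
\end{equation}
Hence the non-zero values of $|\ell(x)|$, $x>1$, form a discrete sequence $1,\varphi^{-2},\varphi^{-4},\ldots$, and the top value belongs to $\varphi$ alone.

For all other $x>1$ the number $x^*$ is irrational. Recall that the irrationality exponent $\mu(y)\in[2,\infty]$ of an irrational $y$ is the supremum of those $\mu$ for which $|y-p/s|<s^{-\mu}$ has infinitely many solutions. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{thm}\label{ExpThm}
If $x>1$ is not equivalent to $\varphi$, then
$$
\limsup_{n\to\infty}\frac{\log|\varkappa_n(x)/\varkappa_n(\varphi)|}{\log n}=-\frac{1}{\mu(x^*)-2}.
$$
\end{thm}

Every value in $[-\infty,0]$ occurs. The assumption $x>1$ is harmless, because $[x+1]_q=q[x]_q+1$.

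For irrational $x$ and real $q>0$, one defines the real number $[x]_q$ as the limit of $[x_n]_q$, where $x_n\to x$ are rational; see \cite{BBL,JPT}. Jouteur, Paris-Romaskevich and Thomas \cite[Section~2]{JPT} asked for the smoothness class of this function of $q$, and whether it depends on the Diophantine properties of $x$. For non-integer $\beta$, the symbol $C^\beta$ denotes the usual H\"older class.

\begin{thm}\label{SmoothThm}
Let $x=[a_1,a_2,\ldots]$ be irrational, and put $\alpha=1+\frac{2}{\mu(x)-2}$. The function $q\mapsto[x]_q$ is of class $C^1$ on $(0,\infty)$ and is real analytic for $q\neq1$. Near $q=1$:

(i) it is of class $C^\beta$ for every $\beta<\alpha$ and for no $\beta>\alpha$; in particular, it is $C^\infty$ if and only if $\mu(x)=2$;

(ii) it is analytic if the $a_n$ are bounded, and it is not analytic unless $a_n=O(\log n)$.
\end{thm}

Thus the $q$-deformation of an algebraic irrational is infinitely differentiable, by Roth's theorem. For almost every $x$ it is infinitely differentiable but not analytic.

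The counterpart of (ii) concerns the radius itself.

\begin{thm}\label{RadThm}
Let $x=[a_1,a_2,\ldots]>1$ be irrational.

(i) If the strings of consecutive $1$'s in $(a_n)$ have bounded length, then $R(x)>R_\star$.

(ii) If $R(x)>R_\star$, then there is $C$ such that $a_{n+1}=\cdots=a_{n+m}=1$ implies $m\leq C\log(2+a_1+\cdots+a_n)$.
\end{thm}

Theorems \ref{HurThm}, \ref{ExpThm} and \ref{SmoothThm}(i) cover all the numbers concerned. Theorems \ref{SmoothThm}(ii) and \ref{RadThm} leave a logarithmic gap, which we have not been able to close.

Our main tool is a duality (Theorem \ref{DualThm}): if
\begin{equation}\label{DualEq}
q+q^{-1}+q^*+(q^*)^{-1}=-1,
\end{equation}
then $[x]_q$ is the image of $[x^*]_{q^*}$ under a M\"obius map that does not depend on $x$. The point dual to $q=-R_\star$ is $q^*=1$. So the singularity that governs the coefficients of $[x]_q$ is the classical limit of $[x^*]_q$, and this is how Diophantine approximation enters. A connection between special values of $q$-numbers and the involution $x\mapsto x^*$ was pointed out earlier by Topkara and Uluda\u{g} \cite{TU}.

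In Section \ref{WordS} we rewrite $q$-continued fractions as words and prove the duality. Section \ref{OneS} contains the analysis near $q=1$. The four theorems are proved in Section \ref{ProofS}, and Section \ref{ExS} collects examples.

\section{Explicit formulas and a duality for $q$-reals}\label{WordS}

\subsection{Words}
An infinite word $w=w_1w_2\cdots$ in the letters $A,B$ splits into blocks $A^{a_i-1}B$, possibly followed by $A^\infty$. Its value is the corresponding finite or infinite continued fraction $[a_1,a_2,\ldots]\in[1,\infty]$. An irrational $x>1$ has exactly one word. To a rational $x\geq1$ we assign the word of its expansion of \emph{odd} length. We write $w^*$ for $w$ with the letters exchanged, and $x^*$ for the value of $w^*$. By Serret's theorem, and since $\varphi$ is fixed by a matrix of determinant $-1$, the number $x$ is $\PSL(2,\Z)$-equivalent to $\varphi$ if and only if $w$ ends with $B^\infty$.

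Put $T_q(z)=qz+1$ and $L_q(z)=\frac{qz}{qz+1}$. The definition in \cite{MO1} reads
$$
[a_1,\ldots,a_{2m}]_q=T_q^{a_1}L_q^{a_2}\cdots T_q^{a_{2m-1}}L_q^{a_{2m}}(\infty).
$$
For irrational $x$, the series $[x]_q$ is the coefficientwise limit of $[x_n]_q$, for any rationals $x_n\to x$; see \cite{MO2}.

We will use the coordinate $u=1-(1-q)z$ and the notation
$$
t=t(q)=q+q^{-1}-1,\qquad f_q(u)=\frac{1-u}{1-u/t},\qquad A_q(u)=qu,\qquad B_q=A_qf_q .
$$
The involution $f_q$ deforms $x\mapsto1/x$; it belongs to Jouteur's $q$-deformation of $\PGL(2,\Z)$ \cite{Jou}. For a word $w$, let $U_{w,n}(q)$ be the image of $0$ under $w_1\cdots w_n$, with $A,B$ replaced by $A_q,B_q$. Both maps preserve $q\Z[[q]]$ and contract it $q$-adically. Hence $U_{w,n}$ converges coefficientwise to a series $U_w$.

\begin{lem}\label{WordLem}
If $w$ is the word of $x\geq1$, then $[x]_q=\dfrac{1-U_w(q)}{1-q}$.
\end{lem}

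\begin{proof}
Since $L_q(\infty)=T_q(0)$, for odd $k$ we have $[a_1,\ldots,a_k]_q=T_q^{a_1}L_q^{a_2}\cdots T_q^{a_k}(0)$. In the coordinate $u$, the map $T_q$ becomes $A_q$, the map $L_q$ becomes
$$
u\longmapsto\frac{1-q+q^2-q^2u}{1-qu}=f_qA_qf_q(u),
$$
and $z=0$ becomes $u=f_q(0)$. Therefore
\begin{equation}\label{OddEq}
1-(1-q)[a_1,\ldots,a_k]_q=A_q^{a_1}f_qA_q^{a_2}f_q\cdots A_q^{a_k}f_q(0).
\end{equation}
As $A_q(0)=0$, this settles the rational case. For irrational $x$, take the limit along the odd convergents.
\end{proof}

\subsection{A symmetric form}
Write $q=e^{-h}$, so that $t=2\cosh h-1$, and assume $t\neq0,1$. Choose $r=\sqrt t$ and put
$$
\xi=\cosh\tfrac h2,\qquad r_\pm=\frac{r\pm1}{2},\qquad\sigma=\frac{\sinh\frac h2}{r_+}.
$$
Then $r_+r_-=\sinh^2\frac h2$ and $\sigma^2=\frac{r-1}{r+1}$. Consider the M\"obius maps
$$
\hat A=\begin{pmatrix}\xi&r_+\\ r_-&\xi\end{pmatrix},\qquad
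\iota(X)=\frac1X,\qquad \hat B=\hat A\iota,\qquad
\Theta(X)=r\,\frac{1-\sigma X}{1+\sigma X}.
$$
We have
\begin{equation}\label{ThetaEq}
\Theta\hat A\Theta^{-1}=A_q,\qquad\Theta\iota\Theta^{-1}=f_q .
\end{equation}
Indeed, in the coordinate $\sigma X$ the matrix $\hat A$ has entries $\cosh\frac h2$ on the diagonal and $\sinh\frac h2$ off it, which gives the first identity. The involution $\Theta\iota\Theta^{-1}$ sends $0$ to $1$ and $\infty$ to $t$, which gives the second. Writing $\tau=\mathrm{tr}^2/\det$, we also note that
\begin{equation}\label{TraceEq}
\tau(\hat A)=t+3,\qquad\tau(\hat B)=-t .
\end{equation}

\subsection{A domain of convergence}
The function $t(q)$ maps the unit disc conformally onto the complement of $[-3,1]$ in the Riemann sphere. Let $\E$ be the preimage of the exterior of an ellipse:
$$
\E=\{\,|q|<1:\ |t|+|t+3|>5\,\}.
$$
This is a connected open set containing $[0,1)$.

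\begin{prop}\label{DomProp}
The domain $\E$ contains the closed disc $|q|\leq R_\star$ except for the point $-R_\star$. For every word $w$, the functions $U_{w,n}$ converge locally uniformly on $\E$ to an analytic continuation of $U_w$.
\end{prop}

\begin{proof}
Let $0<|q|\leq R_\star$, $M=|q|+|q|^{-1}\geq3$ and $c=\cos\arg q$. Then
$$
|t+3|=M+2c,\qquad |t|^2=(M-1-2c)^2+(2M-4)(1+c).
$$
So $|t|+|t+3|\geq2M-1\geq5$, with equality throughout only for $q=-R_\star$.

Now let $q\in\E\setminus\{0\}$. We have
$$
|r_-X+\xi|^2\,\Re\hat A(X)=e_0|X|^2+e_1\Re X+e_2\Im X+e_3,
$$
where $e_0=\Re(\xi\bar r_-)$, $e_2=\Im(r_+\bar r_-)$, $e_3=\Re(r_+\bar\xi)$ and
$$
e_1=|\xi|^2+\Re(r_+\bar r_-)=\tfrac14\left(|t+3|+|t|-1\right)>1 .
$$
The discriminant $e_1^2+e_2^2-4e_0e_3$ of this Hermitian form equals $|\det\hat A|^2=1$. Hence $4e_0e_3>e_2^2$. Changing the sign of $r$ replaces $(e_0,e_3)$ by $(-e_3,-e_0)$, so we may assume $e_0,e_3>0$. Then $\hat A$ maps the closure $\overline H$ of $H=\{\Re X>0\}$ in the sphere into $H$. The same is true for $\hat B$, since $\iota$ preserves $H$.

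It follows that the attracting fixed point $1/\sigma$ of $\hat A$ lies in $H$, and the repelling one, $-1/\sigma$, lies outside $\overline H$. So $\Theta(\overline H)$ is a bounded disc that contains $0$ and is mapped into itself by $A_q$ and $B_q$. Locally it depends continuously on $q$. The rational functions $U_{w,n}$ are therefore locally uniformly bounded on $\E\setminus\{0\}$, and on $\E$ by the maximum principle. Their Taylor coefficients stabilize, and Montel's theorem completes the proof.
\end{proof}

\begin{rem}
Proposition \ref{DomProp} implies the inequality $R(x)\geq R_\star$ of \cite{EO}. Ping-pong arguments of this kind were applied to the $q$-deformed modular group in \cite{EGMS}, and the whole domain of discreteness is studied in \cite{Elz}. What we need here is that $-R_\star$ is the only possible singularity on the circle $|q|=R_\star$.
\end{rem}

\subsection{The duality}
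The substitution $t\mapsto-3-t$ exchanges the two invariants \eqref{TraceEq} and preserves the ellipse. In terms of $q$ it is the involution $q\mapsto q^*$ of $\E\setminus\{0\}$ given by \eqref{DualEq}.

\begin{lem}\label{ConjLem}
Let $0<|q|<1$ and $t=t(q)$. Let $G$ be a M\"obius map with $\tau(G)=t+3$ and $\tau(G\iota)=-t$. Denote its attracting and repelling fixed points by $X_+$ and $X_-$. Then the points $X_+,X_-,1/X_+$ are distinct, and the M\"obius map $C$ sending them to $0,\infty,1$ satisfies
$$
CGC^{-1}=A_q,\qquad C\,G\iota\,C^{-1}=B_q .
$$
\end{lem}

\begin{proof}
Since $t+3=q+q^{-1}+2$, the multiplier of $G$ at $X_+$ is $q$. If $\iota$ fixed $X_+$, then $G\iota$ would have multiplier $-q$ there, and $\tau(G\iota)=1-t$. If $\iota$ exchanged $X_+$ and $X_-$, then so would $G\iota$, and $\tau(G\iota)=0$. Both cases are excluded. So $C$ is defined, and $CGC^{-1}=A_q$.

The involution $C\iota C^{-1}$ exchanges $0$ and $1$, so it has the form $\frac{1-u}{1-\lambda u}$. Then $-t=\tau(G\iota)=\frac{t-1}{\lambda-1}$, that is, $\lambda=1/t$.
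\end{proof}

\begin{thm}\label{DualThm}
For every $q\in\E\setminus\{0\}$ there is a M\"obius map which sends $U_{w^*}(q^*)$ to $U_w(q)$ for all words $w$ simultaneously.
\end{thm}

\begin{proof}
Take $\hat A,\hat B,\Theta$ for the parameter $q^*$, with $r$ chosen as in the proof of Proposition \ref{DomProp}. By \eqref{TraceEq}, Lemma \ref{ConjLem} applies to $G=\hat B$ and $q$. So $C$ conjugates the pair $(\hat B,\hat A)$ to $(A_q,B_q)$. Let $W_n$ be the product of the first $n$ letters of $w^*$, with $A,B$ replaced by $\hat A,\hat B$. Then
\begin{equation}\label{PairEq}
U_{w,n}(q)=C\bigl(W_n(X_+)\bigr),
\end{equation}
while $U_{w^*,n}(q^*)=\Theta(W_n(1/\sigma))$. The points $X_+$ and $1/\sigma$ lie in $H$. The maps $\hat A,\hat B$ send $H$ into a compact subset of $H$, so they contract the hyperbolic metric uniformly. Hence $W_n(X_+)$ and $W_n(1/\sigma)$ have the same limit, and $C\Theta^{-1}$ is the required map.
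\end{proof}

\section{Continued fractions near $q=1$}\label{OneS}

From now on $h$ is close to $0$, and $r=\sqrt{2\cosh h-1}$ is the branch with $r(0)=1$. The matrix $\hat A$ is then an even holomorphic function of $h$, equal to $A$ at $h=0$. The function $\sigma=\frac h2+O(h^3)$ is odd. We write $F\lesssim G$ for $F=O(G)$.

\subsection{An invariant disc}
In the coordinate $Y=1/X$, the block $\hat A^{b-1}\hat B$ becomes the map $F_b=\iota\hat A^b$. It has the symmetric matrix
\begin{equation}\label{MatEq}
M_b=\begin{pmatrix}\sigma\sinh\frac{bh}2&\cosh\frac{bh}2\\[3pt] \cosh\frac{bh}2&\sigma^{-1}\sinh\frac{bh}2\end{pmatrix},\qquad\det M_b=-1 .
\end{equation}
Thus
$$
F_b(Y;h)=\frac{c_b+\sigma^2Y}{1+c_bY},\qquad c_b=\sigma\coth\frac{bh}{2}.
$$
This map is even in $h$, and $F_b(Y;0)=\frac1{b+Y}$. Since $|\coth z|\leq1+1/\Re z$ for $\Re z>0$, for small $h$ we have
\begin{align}
c_b&=b^{-1}+O(b|h|^2)&&\text{if } b|h|\leq1,\label{SmallEq}\\
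|c_b|&\leq|h|+\frac{2|h|}{b\,\Re h}&&\text{if }\Re h>0.\label{LargeEq}
\end{align}

Consider the discs $K=\{|Y-1|\leq\frac32\}$ and $K'=\{|Y-1|\leq\frac54\}$. For constants $\varepsilon\in(0,1)$ and $\Lambda>0$ put
$$
\Omega=\{0<|h|\leq\varepsilon:\ \Re(1/h)\geq\Lambda\},\qquad S=\{h\in\Omega:\ |\arg h|\leq\tfrac{2\pi}5\}.
$$
The set $S$ contains all sufficiently small $h\neq0$ with $|\arg h|\leq\frac{2\pi}{5}$. Call a pair $(b,h)$ \emph{admissible} if $|h|\leq\varepsilon$ and either $b|h|\leq1$ or $h\in\Omega$.

\begin{lem}\label{DiscLem}
One can fix $\varepsilon$ and $\Lambda$ so that, for all admissible $(b,h)$ and all $Y\in K$,
\begin{equation}\label{FEq}
F_b(Y;h)\in K',\qquad |c_b|\leq2,\qquad F_b(Y;h)=c_b+O(|c_b|^2+|h|^2).
\end{equation}
If, in addition, $b|h|\leq1$ or $h\in S$, then
\begin{equation}\label{PertEq}
|F_b(Y;h)-F_b(Y;0)|\lesssim\min(b|h|^2,|h|).
\end{equation}
\end{lem}

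\begin{proof}
If $b|h|\leq1$, then $|c_b-b^{-1}|\lesssim\varepsilon$ by \eqref{SmallEq}. If $b|h|>1$ and $h\in\Omega$, then $\Re h\geq\Lambda|h|^2$, so \eqref{LargeEq} gives $|c_b-b^{-1}|\leq2\varepsilon+2/\Lambda$. Hence, for small $\varepsilon$ and large $\Lambda$, the point $(c_b,\sigma^2)$ is uniformly as close as we wish to $(b^{-1},0)$.

The function $(c,v,Y)\mapsto\frac{c+vY}{1+cY}$ is holomorphic near the compact set $[0,1]\times\{0\}\times K$. On this set its values lie in $|Y-1|\leq1$, because $\Re(c^{-1}+Y)\geq\frac12$. This gives \eqref{FEq}. It also shows that the left-hand side of \eqref{PertEq} is $O(|c_b-b^{-1}|+|h|^2)$. It remains to use \eqref{SmallEq} for $b|h|\leq1$, and \eqref{LargeEq} for $b|h|>1$, $h\in S$.
\end{proof}

Let $b_1,b_2,\ldots$ be an infinite sequence of positive integers, and let $y=[0,b_1,b_2,\ldots]$. Denote by $s_N$ the denominator of $[0,b_1,\ldots,b_N]$. We will use the standard facts (see \cite{Bug})
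\begin{equation}\label{MuEq}
s_N\geq b_Ns_{N-1},\qquad N\lesssim1+\log s_N,\qquad \mu(y)-2=\limsup_{N\to\infty}\frac{\log b_{N+1}}{\log s_N}.
\end{equation}
Put $\Phi_N=F_{b_1}\circ\cdots\circ F_{b_N}$. By Lemma \ref{DiscLem}, admissible maps contract the hyperbolic metric of the interior of $K$ by a fixed factor $\theta<1$. So any composition of $N$ of them is Lipschitz on $K'$ with constant $O(\theta^N)$. In particular, the limit
$$
Y(h)=\lim_{N\to\infty}\Phi_N(Z;h),\qquad h\in\Omega,
$$
is uniform in $h$ and does not depend on $Z\in K'$. It is holomorphic inside $\Omega$. We have $Y=\Phi_N(Y_N)$, where $Y_N(h)\in K'$ is the same limit for the sequence $b_{N+1},b_{N+2},\ldots$

Replace the factors of $\Phi_N(\,\cdot\,;0)$ by those of $\Phi_N(\,\cdot\,;h)$ one at a time, starting from the left. Then \eqref{PertEq} gives, for $Z\in K'$,
\begin{equation}\label{TeleEq}
|\Phi_N(Z;h)-\Phi_N(Z;0)|\lesssim\sum_{i\leq N}\theta^i\min(b_i|h|^2,|h|)\lesssim|h|,
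\end{equation}
provided that $h\in S$, or that $|h|\leq\varepsilon$ and $b_i|h|\leq1$ for all $i\leq N$.

\begin{lem}\label{DistLem}
There is an absolute constant $\eta_0\in(0,\varepsilon]$ with the following property. If $\eta\leq\eta_0$ and $b_i|h|\leq\eta$ for all $i\leq N$, then for $Z\in K'$
$$
\Phi_N'(Z;h)=\frac{(-1)^N}{(s_N+s_{N-1}Z)^2}\;e^{O(\eta N)},
$$
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $Z_i(h)=F_{b_{i+1}}\circ\cdots\circ F_{b_N}(Z;h)$. By \eqref{TeleEq}, $Z_i(h)=Z_i(0)+O(\eta)$. By \eqref{MatEq},
$$
F_{b_i}'(Z_i(h);h)=-\Bigl(\sigma^{-1}\sinh\tfrac{b_ih}2+Z_i(h)\cosh\tfrac{b_ih}2\Bigr)^{-2}=-\frac{1+O(\eta)}{(b_i+Z_i(0))^2},
$$
since $|b_i+Z_i(0)|\geq\frac34b_i$. Finally, $\prod_{i=1}^N(b_i+Z_i(0))=s_N+s_{N-1}Z$.
\end{proof}

\subsection{Approximation by polynomials}

\begin{prop}\label{HolProp}
Let $\alpha=1+\frac{2}{\mu(y)-2}$.

(i) $Y(h)=y+o(|h|)$ as $h\to0$ in $S$.

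(ii) For every $\beta<\alpha$ there is an even polynomial $P$ such that $Y(h)=P(h)+O(|h|^\beta)$ in $S$.

(iii) If $\beta>\alpha$, then no polynomial $P$ satisfies $Y(h)=P(h)+O(h^\beta)$ as $h\to0^+$.

(iv) If the $b_i$ are bounded, then $Y$ extends to an even holomorphic function near $0$.
\end{prop}

\begin{proof}
For (i), let $N\to\infty$ in \eqref{TeleEq}, divide by $|h|$ and use dominated convergence. For (iv), note that all the pairs $(b_i,h)$ are admissible for $h$ in a small disc, so that $\Phi_N(0;h)$ converges uniformly there.

\smallskip
(ii) By (i) and (iv), we may assume that $\mu(y)<\infty$ and that the $b_i$ are unbounded. We may also assume that $\beta$ is positive and not an integer. Choose $\nu>\mu(y)-2$ with $1+2/\nu>\beta$, and a small $\eta\leq\eta_0$.

Let $N_j$ be the largest $N$ such that $b_1,\ldots,b_N\leq2^j$. For large $j$, say $j\geq j_0$, \eqref{MuEq} gives
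$$
2^j<b_{N_j+1}\leq s_{N_j}^\nu .
$$
The function $G_j(h)=\Phi_{N_j}(0;h)$ is even and holomorphic on the disc $D_j=\{|h|\leq\eta2^{-j}\}$. By Lemma \ref{DistLem}, for $h\in D_j$ the map $\Phi_{N_j}$ is Lipschitz on $K'$ with constant $O\bigl(s_{N_j}^{-2+O(\eta)}\bigr)$. If $\eta$ is small enough, this is $O(2^{-j(\beta-1)})$.

Both $Y(h)$ for $h\in D_j\cap S$ and $G_{j+1}(h)$ for $h\in D_{j+1}$ have the form $\Phi_{N_j}(Z;h)$. Here $Z$ is either $0$ or a value of $F_{b_{N_j+1}}$ on $K$, so that $|Z|\lesssim2^{-j}$ by \eqref{PertEq}. Therefore
\begin{equation}\label{DyadEq}
|Y-G_j|\lesssim2^{-j\beta}\ \text{ on } D_j\cap S,\qquad|G_{j+1}-G_j|\lesssim2^{-j\beta}\ \text{ on }D_{j+1}.
\end{equation}

Let $d=\lceil\beta\rceil$, and let $P_j$ be the Taylor polynomial of $G_{j+1}-G_j$ of degree less than $d$. By Cauchy's estimates, its coefficient of $h^k$ is $O(2^{j(k-\beta)})$, and
$$
|G_{j+1}-G_j-P_j|\lesssim2^{j(d-\beta)}|h|^d\quad\text{on }D_{j+1}.
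$$
So the series $\sum_{j\geq j_0}P_j$ converges. Let $P$ be its sum plus the Taylor polynomial of $G_{j_0}$ of degree less than $d$. This polynomial is even. For $h\in S\cap(D_J\setminus D_{J+1})$ with $J\geq j_0$, we obtain from \eqref{DyadEq}
$$
|Y-P|\lesssim2^{-J\beta}+|h|^d+\sum_{j<J}2^{j(d-\beta)}|h|^d+\sum_{j\geq J}\sum_{k<d}2^{j(k-\beta)}|h|^k\lesssim|h|^\beta .
$$

\smallskip
(iii) Here $\mu(y)>2$. Let $N\to\infty$ along a sequence on which $b=b_{N+1}$ satisfies $\log b/\log s_N\to\mu(y)-2$. Then
\begin{equation}\label{SizeEq}
bs_N^2=b^{\alpha+o(1)},\qquad N\lesssim\log b .
\end{equation}

We claim that $M=\max_{i\leq N}b_i$ satisfies $M\leq b^{1-\delta}$ for some fixed $\delta>0$ and all large $N$ in the sequence. If $\mu(y)=\infty$, this follows from $M\leq s_N$. Otherwise choose $\nu>\mu(y)-2$ with $\frac\nu{1+\nu}<\mu(y)-2$. For $i\leq N$ we have $b_i\lesssim s_{i-1}^\nu$ and $b_is_{i-1}\leq s_N$. Hence $b_i\lesssim s_N^{\nu/(1+\nu)}$, and the claim follows.

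Take $h=z/b$ with $1\leq z\leq2$. By \eqref{FEq},
$$
Y_N(h)=\frac{\psi(z)+o(1)}{b},\qquad\psi(z)=\frac z2\coth\frac z2 .
$$
Apply Lemma \ref{DistLem} with $\eta=2M/b$. Since $\eta N\to0$, we get
\begin{equation}\label{BumpEq}
Y(z/b)=G(z/b)+(-1)^N\,\frac{\psi(z)+o(1)}{bs_N^2},\qquad G(h)=\Phi_N(0;h).
\end{equation}
The function $G$ is holomorphic on $|h|\leq\varepsilon/M$ and takes values in $K'$ there.

Suppose that $Y=P+O(h^\beta)$. Fix an integer $d$ larger than $\deg P$ and $\beta/\delta$. As $\psi$ is not a polynomial, some finite linear combination $\mathcal L$ of evaluations at points of $[1,2]$ annihilates the polynomials of degree less than $d$, but not $\psi$. Apply $\mathcal L$ to \eqref{BumpEq}. The left-hand side gives $O(b^{-\beta})$. By Cauchy's estimates, the term with $G$ gives $O((M/b)^d)=O(b^{-\beta})$. So $1/(bs_N^2)\lesssim b^{-\beta}$, which contradicts \eqref{SizeEq}.
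\end{proof}

\subsection{An obstruction to analyticity}

\begin{prop}\label{AnProp}
If $Y$ extends holomorphically to a neighbourhood of $0$, then
$$
b_{N+1}\lesssim\log(2+b_1+\cdots+b_N).
$$
\end{prop}

\begin{proof}
By Proposition \ref{HolProp}(iii) we have $\alpha=\infty$, and then by (ii) the extension is even. Let it be holomorphic on $|h|\leq\delta$, where $\delta\leq\varepsilon$. Put $b=b_{N+1}$ and $n=2+b_1+\cdots+b_N$. The implied constants below do not depend on $N$.

Write $M_{b_1}\cdots M_{b_N}=(m_{ij})$. These entries are even and holomorphic in $h$, and bounded by $e^{O(n)}$ on $|h|\leq\delta$. Since the matrices $M_{b_i}$ are symmetric, for $h\in\Omega$ we have
$$
Z:=m_{21}/m_{22}=F_{b_N}\circ\cdots\circ F_{b_1}(0)\in K' .
$$
Solving $Y=\Phi_N(Y_N)$ for $Y_N$, we find
$$
g:=\frac{Y_N+\sigma^2Z}{1+ZY_N}=(-1)^N\bigl(m_{22}(m_{22}Y-m_{12})+\sigma^2m_{21}(m_{11}-m_{21}Y)\bigr).
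$$
The right-hand side shows that $g$ is even and holomorphic on $|h|\leq\delta$, with $|g|\leq e^{C_1n}$ for a constant $C_1$.

The disc $K'$ is disjoint from its image under $Z\mapsto-1/Z$. So $|1+ZY_N|$ is bounded below. By \eqref{FEq}, \eqref{LargeEq} and evenness,
\begin{equation}\label{GEq}
|g|\lesssim\min\Bigl(1,\ |h|+\frac{|h|}{b\,|\Re h|}\Bigr)\qquad\text{if }|h|\leq\delta,\ |\Re(1/h)|\geq\Lambda .
\end{equation}

In the variable $v=1/h$, consider the half-strip $|\Re v|\leq\Lambda$, $\Im v\geq1/\delta$. The function $g$ is bounded there, and it is $O(1)$ on the two sides. The Phragm\'en--Lindel\"of principle gives
$$
\log|g|\leq O(1)+2C_1n\,\cos\frac{\pi\Re v}{3\Lambda}\,\exp\Bigl(-\frac{\pi(\Im v-1/\delta)}{3\Lambda}\Bigr).
$$
Together with \eqref{GEq} and evenness, this shows that $|g|\lesssim1$ on the disc $|h|\leq\rho$, where $\rho=1/(C_2\log n)$ and $C_2$ is a large constant.

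We improve this bound by a classical device of Carleman. On the circle $|h|=\rho$ we have $|1+h^2/\rho^2|=2|\Re h|/\rho$. Use $|g|\lesssim1$ where $|\Re h|\leq\Lambda\rho^2$, and \eqref{GEq} elsewhere. This gives $|(1+h^2/\rho^2)g|\lesssim\rho+1/b$ on the circle. By the maximum principle, $|g|\lesssim\rho+1/b$ for $|h|\leq\rho/2$.

Suppose now that $b\rho\to\infty$ along a sequence of $N$. Then the even functions $g(\rho z)/\rho$ are uniformly bounded on $|z|\leq\frac12$. For real $z\in(0,\frac12)$ and $h=\rho z$ we have $h\to0$ and $bh\to\infty$. Hence $c_b\sim\sigma$, and $g\sim Y_N\sim\rho z/2$ by \eqref{FEq}. By Vitali's theorem, $g(\rho z)/\rho\to z/2$ on the disc $|z|<\frac12$. But $z/2$ is not even. So $b\rho$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{HurThm}--\ref{RadThm}}\label{ProofS}

Since $[x+1]_q=q[x]_q+1$, we have $\varkappa_n(x+1)=\varkappa_{n-1}(x)$ for $n\geq1$. By \eqref{GoldEq} below, $\varkappa_{n-1}(\varphi)/\varkappa_n(\varphi)\to-R_\star$. So in all four theorems we may assume that $x>1$. Let $w$ be the word of $x$.

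\subsection{The function $[x]_q$ near $q=-R_\star$}
For small $h$, let $q(h)$ be the solution of $q+q^{-1}=-1-2\cosh h$ close to $-R_\star$. This is the parameter dual to $e^{-h}$. It is a conformal function of $h^2$, and in the variable $z=-q/R_\star$ we have
\begin{equation}\label{ZEq}
1-z=\frac{h^2}{\sqrt5}+O(h^4).
\end{equation}

Apply Lemma \ref{ConjLem} to $G=\hat B$ and $q=q(h)$. The fixed points $X_\pm$, and therefore the map $C=C_h$, depend holomorphically on $h^2$. At $h=0$ we have $X_+=\varphi$ and $X_-=-1/\varphi$. Put
$$
\Gamma_h(Y)=\frac{1-C_h(1/Y)}{1-q(h)}.
$$
A short calculation gives
\begin{equation}\label{GammaEq}
\Gamma_0(Y)=\varphi-\frac{2\varphi Y}{\varphi+Y},\qquad\Gamma_0'(Y)=-\frac{2\varphi^2}{(\varphi+Y)^2}.
\end{equation}
So, for small $h$ and $Y\in K$, the function $\Gamma_h(Y)$ is holomorphic in $(h^2,Y)$, with non-zero derivative in $Y$.

Split $w^*$ into blocks $A^{b_i-1}B$. If $x$ is not equivalent to $\varphi$, there are infinitely many blocks. In this case let $Y(h)$ be the function of Section \ref{OneS}, for which $y=1/x^*$. If $x$ is equivalent to $\varphi$, there are $k\geq0$ blocks followed by $A^\infty$, and we put $Y(h)=\Phi_k(\sigma;h)$.

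Formula \eqref{PairEq} uses only Lemma \ref{ConjLem}, so it holds for $q=q(h)$. The point $1/W_n(X_+)$ equals $\Phi_N(1/X_+)$ if the first $n$ letters of $w^*$ form $N$ complete blocks. It equals $\Phi_N(F_j(X_+))$ if these blocks are followed by $A^j$. For small $h$, the points $X_+^{\pm1}$ lie in $K'$. Moreover, $F_j\to\sigma$ on $K$ as $j\to\infty$, locally uniformly for $h\in S$. Hence $1/W_n(X_+)\to Y(h)$ locally uniformly for small $h\in S$. Together with Lemma \ref{WordLem} and Proposition \ref{DomProp}, this shows that
\begin{equation}\label{KeyEq}
[x]_{q(h)}=\Gamma_h\bigl(Y(h)\bigr),\qquad h\in S\ \text{ small},
\end{equation}
continues $[x]_q$ analytically from $\E$.

By \eqref{ZEq}, these values of $q$ cover all $z\neq1$ close to $1$ with $|\arg(1-z)|\leq\frac{3\pi}4$. So, by Proposition \ref{DomProp}, $[x]_q$ is holomorphic in a domain
$$
\Delta=\{\,|z|<1+\delta,\ z\neq1,\ |\arg(1-z)|<\tfrac{3\pi}4\,\},\qquad\delta>0 .
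$$
This allows us to use the following transfer theorem; see \cite[Theorem VI.3]{FS}.

\begin{theo}[Flajolet--Odlyzko]
Let $F(z)=\sum F_nz^n$ be holomorphic in $\Delta$, and let $\gamma$ be real. If $F(z)=O(|1-z|^\gamma)$ as $z\to1$ in $\Delta$, then $F_n=O(n^{-1-\gamma})$. The same holds with $o$ in place of $O$.
\end{theo}

\subsection{Proof of Theorem \ref{HurThm}}
Let $x$ be equivalent to $\varphi$, with $x^*=[b_1,\ldots,b_k]=s/p$. The integer $k$ is the number of letters $A$ in $w$, so $k=\sum(a_i-1)$. The map $\Phi_k$ is holomorphic in $h^2$, and $\Phi_k'(0;0)=(-1)^k/s^2$. Hence
$$
Y(h)=\frac ps+\frac{(-1)^kh}{2s^2}+O(h^2).
$$
Let $\ell$ be the right-hand side of \eqref{EllEq}. By \eqref{ZEq}--\eqref{KeyEq},
$$
[x]_q=\Gamma_0(p/s)-5^{1/4}\,\ell\,\sqrt{1-z}+O(|1-z|).
$$
The $n$th coefficient of $\sqrt{1-z}$ is asymptotic to $-n^{-3/2}/(2\sqrt\pi)$. So the transfer theorem gives
\begin{equation}\label{GoldEq}
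\varkappa_n(x)\sim\ell\cdot\frac{5^{1/4}}{2\sqrt\pi}\,(-1)^n\,\varphi^{2n}\,n^{-3/2}.
\end{equation}
For $x=\varphi$ we have $\ell=1$, and this is the known asymptotics of the golden series (cf.\ \cite{Ped}). Formula \eqref{EllEq} follows.

If $x$ is not equivalent to $\varphi$, then Proposition \ref{HolProp}(i) and \eqref{KeyEq} give
$$
[x]_q=\Gamma_0(y)+o(|1-z|^{1/2})\quad\text{in }\Delta .
$$
Hence $\varkappa_n(x)=o(\varphi^{2n}n^{-3/2})$, and $\ell(x)=0$. \qed

\subsection{Proof of Theorem \ref{ExpThm}}
Let $\alpha=1+\frac2{\mu(x^*)-2}$. By \eqref{GoldEq} for $x=\varphi$, we have to show that
$$
\limsup_{n\to\infty}\frac{\log(|\varkappa_n(x)|R_\star^n)}{\log n}=-1-\frac\alpha2 .
$$

Let $\beta<\alpha$. The polynomial in Proposition \ref{HolProp}(ii) is even, and $\Gamma_h$ is holomorphic in $h^2$. So \eqref{KeyEq} shows that $[x]_q$ is a polynomial in $z$ plus $O(|1-z|^{\beta/2})$ in $\Delta$. The transfer theorem gives $|\varkappa_n(x)|R_\star^n\lesssim n^{-1-\beta/2}$.

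Conversely, suppose that $|\varkappa_n(x)|R_\star^n\lesssim n^{-1-\gamma}$ for some non-integer $\gamma>\alpha/2$. Put $d=\lceil\gamma\rceil$. Then the $d$th derivative of $[x]_q$ with respect to $z$ is $O((1-z)^{\gamma-d})$ as $z\to1^-$. Integrating $d$ times, we see that $[x]_q$ is a polynomial plus $O((1-z)^\gamma)$. Inverting $\Gamma_h$ in \eqref{KeyEq}, we conclude that $Y(h)$ is a polynomial plus $O(h^{2\gamma})$ as $h\to0^+$. This contradicts Proposition \ref{HolProp}(iii). \qed

\subsection{Proof of Theorem \ref{SmoothThm}}
The function $[x]_q$ is analytic on $(0,1)\subset\E$ by Proposition \ref{DomProp}. It is analytic on $(1,\infty)$ by the identity $[x]_{1/q}=-q[-x]_q$, which holds for rationals (see \cite{LMOV}) and passes to the limit.

Near $q=e^{-h}=1$ we apply Section \ref{OneS} to $b_i=a_i$, so that $y=1/x$. Put
$$
\Xi_h(Y)=\frac{1-\Theta(1/Y)}{1-e^{-h}}=\frac{(1-r)Y+2\sinh\frac h2}{(1-e^{-h})(Y+\sigma)}.
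$$
This function is holomorphic near $(h,Y)=(0,y)$, and $\Xi_0(Y)=1/Y$. By \eqref{OddEq} and \eqref{ThetaEq}, for odd $k$ we have $[a_1,\ldots,a_k]_q=\Xi_h(\Phi_k(\sigma;h))$. Since $\Phi_k$ is even in $h$, letting $k\to\infty$ gives
$$
[x]_{e^{-h}}=\Xi_h\bigl(Y(|h|)\bigr)
$$
for small real $h$, where $Y(0)=y$. So the regularity of $[x]_q$ at $q=1$ is that of $Y(|h|)$ at $h=0$.

Cauchy's estimates in the sector $S$ turn Proposition \ref{HolProp}(i) into $Y'(h)\to0$ as $h\to0^+$. Hence $Y(|h|)$ is of class $C^1$. In the same way, for a non-integer $\beta<\alpha$, Proposition \ref{HolProp}(ii) gives
$$
(Y-P)^{(j)}(h)=O(h^{\beta-j}),\qquad j=0,1,2,\ldots
$$
As $P$ is even, these bounds imply that $Y(|h|)$ is of class $C^\beta$. A function of class $C^\beta$ is a polynomial plus $O(|h|^\beta)$, so Proposition \ref{HolProp}(iii) excludes $\beta>\alpha$. This proves (i).

The first claim of (ii) follows from Proposition \ref{HolProp}(iv). If $[x]_q$ is analytic at $q=1$, then Proposition \ref{AnProp} shows that $M_n=\max_{i\leq n}a_i$ satisfies $M_n\lesssim\log(2+nM_n)$. Hence $M_n=O(\log n)$. \qed

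\subsection{Proof of Theorem \ref{RadThm}}
Here, as in \eqref{KeyEq}, the $b_i$ are the partial quotients of $x^*$.

(i) If the strings of $1$'s have length at most $m$, then $b_i\leq m+2$. By Proposition \ref{HolProp}(iv) and \eqref{KeyEq}, $[x]_q$ is holomorphic at $-R_\star$. By Proposition \ref{DomProp}, it is then holomorphic on the whole closed disc $|q|\leq R_\star$.

(ii) If $R(x)>R_\star$, then $x$ is not equivalent to $\varphi$, by \eqref{GoldEq}. By \eqref{KeyEq}, $Y$ extends holomorphically to $0$. The equalities $a_{n+1}=\cdots=a_{n+m}=1$ mean that the first $a_1+\cdots+a_n$ letters of $w^*$ are followed by $A^m$. These $m$ letters lie in a single block $A^{b_{N+1}-1}B$, with $b_{N+1}>m$ and $b_1+\cdots+b_N\leq a_1+\cdots+a_n$. It remains to apply Proposition \ref{AnProp}. \qed

\section{Examples and an open question}\label{ExS}

\begin{ex}
The number $1+\sqrt2$ has the word $(AB)^\infty$, so its dual is $\sqrt2$. According to \cite{LMOV}, the radius of convergence of both series is determined by the polynomial
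$$
q^4+q^3+4q^2+q+1=q^2\bigl(t(t+3)+4\bigr).
$$
The expression in parentheses is invariant under $t\mapsto-3-t$, in agreement with Theorem \ref{DualThm}.
\end{ex}

\begin{ex}
Let
$$
x=[2,\underbrace{1,\ldots,1}_{m_1},2,\underbrace{1,\ldots,1}_{m_2},2,\ldots],\qquad\text{so that}\qquad x^*=[1,m_1+2,m_2+2,\ldots].
$$
If $m_j=\lfloor2^{\lambda^j}\rfloor$ with $\lambda>1$, then $\mu(x^*)=\lambda+1$ by \eqref{MuEq}, and the upper limit in Theorem \ref{ExpThm} is $-1/(\lambda-1)$. If $m_j=j$, then $\mu(x^*)=2$, and the ratio $\varkappa_n(x)/\varkappa_n(\varphi)$ decreases faster than any power of $n$. Yet $R(x)=R_\star$ in this case too, by Theorem \ref{RadThm}(ii).
\end{ex}

\begin{ex}
The computation $\Xi_h(1/x)=x-\frac h2(x^2-x+1)+O(h^2)$ shows that, for every irrational $x$, the derivative of $[x]_q$ at $q=1$ equals $\frac12(x^2-x+1)$. For rational $x$ the first two derivatives were found by Lasker \cite{Las}.
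\end{ex}

Among algebraic numbers, the golden class is isolated in a strong sense.

\begin{cor}
If $x$ is algebraic and not equivalent to $\varphi$, then $\varkappa_n(x)/\varkappa_n(\varphi)=O(n^{-\beta})$ for every $\beta$.
\end{cor}

\begin{proof}
We may assume that $x>1$, and we have to show that $\mu(x^*)=2$. For rational $x$ this is clear, since then $b_i=1$ for large $i$. Let $x$ be irrational, and put $n_N=b_1+\cdots+b_N$.

The partial quotient $b_{N+1}$ of $x^*$ comes from at least $b_{N+1}-2$ consecutive $1$'s in $x$, preceded by partial quotients of sum at most $n_N+1$. So $x$ is within $O(\varphi^{-2b_{N+1}})$ of a number equivalent to $\varphi$ of height $e^{O(n_N)}$. Liouville's inequality (see \cite{Bug}) gives $b_{N+1}\lesssim n_N$.

Write $n=n_N$. If $N\geq n^{1/4}$, then $\log s_N\gtrsim n^{1/4}$. Suppose that $N<n^{1/4}$. The ratios $n_{i+1}/n_i$ are bounded. So the passage of $n_i$ from $\sqrt n$ to $n$ splits into $\gtrsim\log n$ stretches, in each of which $n_i$ grows by at least $\sqrt n$. Each stretch contains some $b_i\geq n^{1/4}$, and hence $\log s_N\gtrsim(\log n)^2$. In both cases $\log b_{N+1}=o(\log s_N)$, and \eqref{MuEq} completes the proof.
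\end{proof}

We do not know whether the converse of Proposition \ref{HolProp}(iv) holds. It would close the gaps in Theorems \ref{SmoothThm}(ii) and \ref{RadThm} at the same time. For irrational $x$, the function $[x]_q$ would then be analytic at $q=1$ exactly when $x$ is badly approximable, and $R(x)=R_\star$ would hold exactly when the continued fraction of $x$ contains arbitrarily long strings of~$1$'s.

\end{document}
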